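\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,textwidth=14.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\oM}{\Omega_\e^M}
\newcommand{\oS}{\Omega_\e^{M,s}}
\newcommand{\oF}{\Omega_\e^{M,f}}
\newcommand{\ls}{\lesssim}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\tn}[1]{\vert\!\vert\!\vert #1\vert\!\vert\!\vert}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
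\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal error estimates and a Darcy law for Stokes flow through a thin porous elastic layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Stokes flows are separated by a fluid-saturated elastic layer whose thickness and period are of order $\e$. Gahn, J\"ager and Neuss-Radu proved that the solutions converge weakly to those of a Stokes-plate system with an impermeable interface. They left open the term of order $\e^2$, which carries the flow through the layer. With no additional regularity of the geometry, the coefficients or the data, we prove that the error is of order $\e$ for the bulk velocity in $H^1$ and for the Kirchhoff-Love displacement, and of order $\e^{1/2}$ for the scaled elastic strain. We identify the second order corrector of the pore velocity and obtain a Darcy law for the filtration flux. After a local average in time, this corrector has an error of order $(\e\vert\ln\e\vert)^{1/2}$. The rates for the bulk velocity, the strain and the corrector are optimal, including the logarithm. All estimates for the fluid are uniform in the length of the time interval.
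\end{abstract}

\section{Introduction}

Epithelia, vessel linings and woven filters are thin, deformable and slightly permeable. In computations such a layer is replaced by a surface carrying effective equations. One then needs to know the size of the modeling error, and how much fluid passes through the surface.

Gahn, J\"ager and Neuss-Radu \cite{GJN} studied a periodically perforated elastic layer of thickness $2\e$ between two Stokes flows. Their main theorem gives weak and weak two-scale convergence to the Stokes equations coupled with a homogenized plate. It provides no rate. Moreover, up to first order in $\e$ the pore fluid moves with the solid, so that no filtration is visible. The determination of the term of order $\e^2$ is stated as an open problem in \cite[Sections 1 and 8]{GJN}.

Here we answer both questions for the model of \cite{GJN}. The cell is only Lipschitz, the elasticity tensor is bounded and measurable, the plate is a clamped rectangle, and the forces are $H^1$ in time and $L^2$ in space. Theorem \ref{T1} gives error estimates for the Stokes-plate system. Theorem \ref{T2} determines the second order corrector and the filtration flux, and Corollary \ref{C1} restates this as two-scale convergence under exactly the assumptions of \cite{GJN}. Theorem \ref{T3} shows that the rates are optimal.

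We briefly review related work. To restore permeability, Krier, Orlik, Panasenko and Steiner \cite{KOPS} work with a phenomenological Darcy term added to the limit model. Gahn and Neuss-Radu \cite{GN} obtain mass transfer in the weak limit for a different model, with pore viscosity $\e$ instead of $\e^{-1}$. Biot plates without adjacent bulk flow are derived by compactness in \cite{BHVZ,Gahn}, and a stiff plate without pores in a viscous fluid is treated in \cite{OPS}. For periodic plates without fluid, Cherednichenko and Vel\v{c}i\'c \cite{CV} prove sharp operator estimates on the whole plane. Ehrlacher, Leb\'ee, Legoll and Lesage \cite{ELLL} prove strong convergence of the two-scale expansion for bounded plates, in two dimensions and under a mid-plane symmetry. In rigid bulk porous media, Darcy's law holds with the rate $\e^{1/2}$, see \cite{Loz,Shen}. We know of no earlier error estimate or filtration law for the model of \cite{GJN}.

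The proof uses the Laplace transform in time and several known ideas. These are unfolding \cite{CDG}, a version of Griso's Kirchhoff-Love decomposition \cite{Griso}, Steklov smoothing \cite{ZP}, duality for the rate $\e$ in bounded domains (see for example \cite{Sus}), and Schatz's argument for indefinite forms \cite{Schatz}. To avoid a loss of time derivatives we use the damping of the plate by the bulk fluid, which is also behind the Gevrey regularity in \cite{AMM,BT}. For the corners of the plate we adapt the contour integral method of Kozlov \cite{Koz}, see also \cite[Chapter 8]{KMR}, to the coupled membrane-bending system.

Section \ref{S2} describes the microscopic model and Section \ref{S3} states the results. Section \ref{S4} contains the \textit{a priori} estimates. In Section \ref{S5} we compare the microscopic and macroscopic function spaces. The error estimates are proved in Section \ref{S6}, the Darcy law in Section \ref{S7}, and the lower bounds in Section \ref{S8}. Section \ref{S9} concludes. Auxiliary operators and regularity results are collected in two appendices.

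\section{Microscopic model}\label{S2}

\subsection{The microscopic geometry}

Let $\Sigma=(0,l_1)\times(0,l_2)$ with $l_1,l_2\in\mathbb N$, and let $\e^{-1}\in\mathbb N$ be large. We write $x=(\x,x_3)$. The layer $\oM=\Sigma\times(-\e,\e)$ has the faces $S_\e^\pm=\Sigma\times\{\pm\e\}$ and lies in $\Omega_\e=\Sigma\times(-H-\e,H+\e)$. By translation we identify the two bulk parts of $\Omega_\e$ with $\Omega^+=\Sigma\times(0,H)$ and $\Omega^-=\Sigma\times(-H,0)$, and $S_\e^\pm$ with $\Sigma$. We put $\Omega^b=\Omega^+\cup\Omega^-$. The \emph{lateral} boundary is the part of the boundary in $\partial\Sigma\times\R$.

The cell $Z=Y\times(-1,1)$, $Y=(0,1)^2$, has the faces $S^\pm=Y\times\{\pm1\}$. It is divided into connected Lipschitz domains $Z^s$ and $Z^f$ with interface $\Gamma$. Their traces on opposite lateral faces match, and $\overline{Z^s}\cap S^\pm=\emptyset$. Periodic repetition of $\e Z^s$ and $\e Z^f$ gives the solid $\oS$ and the pores $\oF$. As in \cite{GJN}, these are assumed to be connected Lipschitz domains.

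\medskip\noindent\textbf{Notations.}
We write $A\ls B$ if $A\le CB$ with $C$ depending only on $\Sigma$, $H$, $Z^s$ and the elasticity tensor. The symbol $\nm{\cdot}$ denotes the $L^2$-norm over $\Sigma$, $\Omega^b$ or $\Sigma\times Z^*$, according to the context. The index $\#$ indicates $Y$-periodicity, and $\phi_\parallel=(\phi_1,\phi_2)$. By $\vert\phi\vert_M$, $\vert\phi\vert_s$, $\vert\phi\vert_f$ we denote $\e^{-1/2}$ times the $L^2$-norm over $\oM$, $\oS$, $\oF$, and we set
\[
\br{\phi}_*=\vert\phi\vert_*+\e\vert\nabla\phi\vert_*,\qquad *\in\{M,s\}.
\]
The unfolding operator $T_\e\phi(\x,y)=\phi(\e([\x/\e],0)+\e y)$, where $[\cdot]$ is the integer part, satisfies $\nm{T_\e\phi}=\vert\phi\vert_*$. For a function $F$ on $\Sigma$ with values in a Hilbert space, extended by zero to $\R^2$, we put
\[
\omega(F)^2=\e^{-2}\int_{\vert h\vert<\e}\nm{F(\cdot+h)-F}_{L^2(\R^2)}^2\,dh .
\]
Finally, $L^2_t$ and $H^1_t$ refer to the time interval $(0,\infty)$.

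\subsection{The microscopic problem}

With $D\phi=\frac12(\nabla\phi+\nabla\phi^T)$ we define
\begin{align*}
m(\phi,\psi)&=\int_{\Omega^b}\phi\cdot\psi+\frac1\e\int_{\oM}\phi\cdot\psi,
&a(\phi,\psi)&=\frac1{\e^3}\int_{\oS}A\Big(\frac x\e\Big)D\phi:D\psi,\\
b(\phi,\psi)&=\int_{\Omega^b}D\phi:D\psi,
&d(\phi,\psi)&=b(\phi,\psi)+\frac1\e\int_{\oF}D\phi:D\psi .
\end{align*}
The associated seminorms are $\nm\cdot_m$, $\nm\cdot_a$, $\nm\cdot_b$, $\nm\cdot_d$. Let $V_\e$ be the space of fields in $H^1(\Omega_\e)^3$ which vanish on the lateral boundary and are divergence free outside the solid.

The unknowns are the fluid velocity $v_\e$, the pressure $p_\e$ and the displacement $u_\e$. We extend $v_\e$ to the solid by $\partial_tu_\e$. The problem of \cite{GJN} is to find $v_\e(t)\in V_\e$ with $v_\e(0)=v_\e^0$, $u_\e(0)=0$ and
\begin{equation}\label{micro}
m(\partial_tv_\e,\phi)+d(v_\e,\phi)+a(u_\e,\phi)-\int_{\Omega^b}p_\e\nabla\cdot\phi-\frac1\e\int_{\oF}p_\e\nabla\cdot\phi=m(f_\e,\phi)
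\end{equation}
for all $\phi\in H^1(\Omega_\e)^3$ with zero lateral trace.

\medskip\noindent\textbf{Assumptions on the data.}
\begin{enumerate}[label=(A\arabic*)]
\item The elasticity tensor $A$ is $Y$-periodic, bounded, symmetric, and uniformly coercive on symmetric matrices.
\item The force $f_\e$ equals $f\in H^1_t(L^2(\Omega^b))^3$ in the bulk, $f_\e^M\in H^1_t(L^2(\oF))^3$ in the pores, and zero in the solid.
\item The initial value $v_\e^0\in V_\e$ vanishes in the solid, and $d(v_\e^0,\cdot)=m(F_\e^0,\cdot)$ on $V_\e$ for some $F_\e^0\in L^2(\Omega_\e)^3$ vanishing in the solid.
\end{enumerate}
Condition (A3) is the weak form of the compatibility and no-slip conditions in \cite[(A4)]{GJN}. It allows $v_\e^0=0$. Forces given on a finite time interval are first extended to $(0,\infty)$.

\section{Statement of the main results}\label{S3}

\subsection{The macroscopic model}

For $\zeta=(U,W)\in H_0^1(\Sigma)^2\times H_0^2(\Sigma)$ let
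\[
E(\zeta)=(D U,\nabla^2W),\qquad \KL(\zeta)=(\e U-x_3\nabla W,\,W).
\]
For a pair $E=(E^1,E^2)$ of symmetric $2\times2$ matrices let $M(y)E=E^1-y_3E^2$, regarded as a $3\times3$ matrix. Then $D\KL(\zeta)=\e M(x/\e)E(\zeta)$. Let $\chi(y)E$ be the periodic field with mean zero on $Z^s$ such that
\begin{equation}\label{cellS}
\int_{Z^s}A\big(ME+D_y(\chi E)\big):D_y\psi=0\qquad\text{for all }\psi\in H^1_\#(Z)^3 .
\end{equation}
We fix an extension of $\chi$ to $H^1_\#(Z)$. The homogenized tensor and the plate form are
\[
\bA E\cdot E'=\int_{Z^s}A\big(ME+D_y(\chi E)\big):ME',\qquad a_0(\zeta,\zeta')=\int_\Sigma\bA E(\zeta)\cdot E(\zeta').
\]
The tensor $\bA$ is symmetric and positive definite, see \cite[Section 6]{GJN}.

Let $V_0$ consist of all pairs $\Phi=(\Phi^b,\zeta)$ with $\zeta=(U,W)$ as above, where $\Phi^b\in H^1(\Omega^b)^3$ is divergence free, vanishes on the lateral boundary, and equals $We_3$ on both sides of $\Sigma$. In the forms $m$, $b$, $d$ we identify $\Phi$ with the element of $V_\e$ equal to $\Phi^b$ in the bulk and to $We_3$ in the layer. In $a_0$ we identify $\Phi$ with $\zeta$.

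Choose $f_0^M\in H^1_t(L^2(\Sigma\times Z^f))^3$ and put $g=\int_{Z^f}f_0^M\cdot e_3\,dy$. Let $f_0=f$ in the bulk and $f_0=\frac12ge_3$ in the layer. Let $v^0$ solve the stationary Stokes problem in $\Omega^b$ with force $F_\e^0$, with no slip on $\Sigma$ and on the lateral boundary, and with no traction on $x_3=\pm H$. We regard $v^0$ as an element of $V_0$ with $\zeta=0$.

The macroscopic solution consists of $\zeta_0=(\tilde u_1,u_0^3)$ and $v_0=(v_0^b,\partial_t\zeta_0)\in V_0$ with
\begin{equation}\label{macro}
m(\partial_tv_0,\Phi)+b(v_0,\Phi)+a_0(\zeta_0,\Phi)=m(f_0,\Phi)\quad(\Phi\in V_0),\qquad v_0^b(0)=v^0,
\end{equation}
and $u_0^3(0)=\partial_tu_0^3(0)=0$. We denote the bulk pressure by $p_0$ and put
\[
E_0=E(\zeta_0),\qquad u_2=\chi E_0,\qquad \tau^\pm=\pm(Dv_0^\pm-p_0^\pm I)e_3\big\vert_\Sigma .
\]
Thus $v_0^b$ solves the Stokes equations, equals $\partial_tu_0^3e_3$ on $\Sigma$, and
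\[
\nabla\cdot(\bA E_0)^1=0,\qquad 2\partial_{tt}u_0^3+\nabla^2:(\bA E_0)^2=g+\tau_3^++\tau_3^-\qquad\text{on }\Sigma .
\]
This is the limit identity obtained in \cite[Section 6]{GJN}. The final formulas there omit the mass $\vert Z\vert=2$ and divide the tensors by $\vert Z^s\vert$. The normalization above is the one given by the limit passage.

We measure the data by
\[
N=\nm f_{H^1_t(L^2)}+\nm{T_\e f_\e^M}_{H^1_t(L^2)}+\nm{f_0^M}_{H^1_t(L^2)}+\nm{F_\e^0}_m+\frac1\e\nm{g_\e-g}_{H^1_t(H^{-1}(\Sigma))},
\]
where $g_\e=\e^{-1}\int_{-\e}^\e f_\e\cdot e_3\,dx_3$. The last term does not restrict the microscopic data. One may always choose $f_0^M=T_\e f_\e^M$. Then $g_\e-g$ has zero cell averages, and by Poincar\'e's inequality the last term is bounded by the second.

\subsection{The effective pore flow}

For $c=(E,\tau^+,\tau^-,F)$ with $\tau^\pm\in\R^3$ and $F\in L^2(Z^f)^3$, let $\bv[c]\in H^1_\#(Z)^3$ and $\bp[c]\in L^2(Z^f)$ be the unique solution of the Stokes cell problem
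\begin{equation}\label{cellF}
\begin{gathered}
\bv=\chi E\ \text{ in }Z^s,\qquad \operatorname{tr}(ME+D_y\bv)=0\ \text{ in }Z^f,\\
\int_{Z^f}(ME+D_y\bv-\bp I):D_y\psi=\int_{Z^f}F\cdot\psi+\sum_\pm\int_{S^\pm}\tau^\pm\cdot\psi
\end{gathered}
\end{equation}
for all $\psi\in H^1_\#(Z)^3$ vanishing in $Z^s$. The correctors are
\[
v_2=\bv[c_0],\qquad p_1=\bp[c_0],\qquad c_0=(\partial_tE_0,\ \tau^+,\ \tau^-,\ f_0^M-\partial_{tt}u_0^3e_3).
\]
Let $\Pi\phi$ be the rigid motion closest to $\phi$ in $L^2(\Gamma)$. The velocity of the pore fluid relative to the local motion of the solid, and the filtration flux, are
\[
v_\e^{\rm rel}=(I-\Pi)T_\e v_\e,\qquad j_\e=\int_{S^+}v_\e^{\rm rel}\cdot e_3\,d\sigma_y .
\]
The polynomial $Q(y)E=(E^1\bar y-y_3E^2\bar y,\frac12\bar y\cdot E^2\bar y)$ satisfies $D_y(QE)=ME$. We set $\bw=\bv[0,e_3,0,0]$ and
\[
\kappa=\int_{Z^f}\vert D_y\bw\vert^2,\qquad\beta^\pm=\int_{S^\pm}\bw_\parallel,\qquad\gamma\cdot E=\int_{S^+}e_3\cdot(I-\Pi)\big(QE+\bv[E,0,0,0]\big).
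\]
The effective flux is given by the Darcy law
\begin{equation}\label{darcy}
j_0=\kappa\big(p_0^--p_0^+-2\partial_{tt}u_0^3\big)+\sum_\pm\beta^\pm\cdot\tau^\pm_\parallel+\gamma\cdot\partial_tE_0+\int_{Z^f}f_0^M\cdot\bw\,dy .
\end{equation}

\subsection{Main theorems}

We use the local time average $\cI h(t)=\int_0^te^{-(t-s)}h(s)\,ds$.

\begin{theorem}\label{T1}
Assume (A1)--(A3). Then
\begin{equation}\label{E1}
\nm{v_\e-v_0}_{L^2_t(H^1(\Omega^b))}+\big\Vert\vert v_\e-\partial_tu_0^3e_3\vert_f\big\Vert_{L^2_t}+\nm{\cI(p_\e-p_0)}_{L^2_t(L^2(\Omega^b))}\ls\e N .
\end{equation}
For every $T>0$ we have, with $C_T$ independent of $\e$ and of the data,
\begin{gather}
\Big\Vert\,\vert\partial_tu_\e-\partial_tu_0^3e_3\vert_s+\Big\vert\frac{u_{\e,\parallel}}\e-\tilde u_1+\frac{x_3}\e\nabla u_0^3\Big\vert_s\,\Big\Vert_{L^2(0,T)}\le C_T\,\e N,\label{E2}\\
\nm{\e^{-1}T_\e Du_\e-ME_0-D_yu_2}_{L^2((0,T)\times\Sigma\times Z^s)}\le C_T\,\e^{1/2}N.\label{E3}
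\end{gather}
\end{theorem}

\begin{theorem}\label{T2}
Assume (A1)--(A3). Then $\kappa>0$. Let $\cD_\e$ be any of the differences
\begin{align*}
&\e^{-1}T_\e Dv_\e-M\partial_tE_0-D_yv_2\quad\text{or}\quad\e^{-1}T_\e p_\e-p_1&&\text{in }L^2(\Sigma\times Z^f),\\
&\e^{-2}v_\e^{\rm rel}-(I-\Pi)(Q\partial_tE_0+v_2)&&\text{in }L^2(\Sigma,H^1(Z^f)),\\
&\e^{-2}j_\e-j_0&&\text{in }L^2(\Sigma).
\end{align*}
Then $\nm{\cD_\e}_{L^2_t}\ls N$ and
\begin{equation}\label{E4}
\nm{\cI\cD_\e}_{L^2_t}\ls(\e\vert\ln\e\vert)^{1/2}N+\delta_\e,
\end{equation}
where $\delta_\e=\nm{T_\e f_\e^M-f_0^M}_{L^2_t(L^2)}+\nm{\omega(f_0^M)}_{L^2_t}$ vanishes if $f_\e^M=0$ and $f_0^M=0$.
\end{theorem}

\begin{corollary}\label{C1}
Under the assumptions of \cite{GJN}, let $c_0$ be formed from the limit solution and from the two-scale limit $f_0^M$ of $f_\e^M$. Then all four differences $\cD_\e$ tend to zero weakly on $(0,T)$. In particular, in the pores $\e^{-1}Dv_\e$ and $\e^{-1}p_\e$ two-scale converge to $M\partial_tE_0+D_yv_2$ and $p_1$, and $\e^{-2}j_\e\rightharpoonup j_0$ in $L^2((0,T)\times\Sigma)$.
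\end{corollary}

\begin{theorem}\label{T3}
Let $v_\e^0=0$ and $F_\e^0=0$. The following lower bounds hold for some $c>0$ and all small $\e$.
\begin{enumerate}[label=(\roman*)]
\item For any cell, if $f$ and $f_0^M$ do not depend on $\e$, $N$ is bounded and $u_0^3\not\equiv0$, then the first term in \eqref{E1} is at least $c\e$.
\item There are a cell, an isotropic solid and data with bounded $N$ for which the left-hand side of \eqref{E3} is at least $c\e^{1/2}$.
\item There are a cell and $\e$-dependent bulk forces with bounded $N$ and $\delta_\e=0$ for which the first difference in Theorem \ref{T2} satisfies $\nm{\cI\cD_\e}_{L^2_t}\ge c(\e\vert\ln\e\vert)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
Suppose that $F_\e^0=0$ and that the forces are $H^2$ in time and vanish at $t=0$. We may then apply the theorems to the forces transformed by $1+\partial_t=\cI^{-1}$, with the corresponding $N$. It follows that \eqref{E1} and \eqref{E4} hold without $\cI$, and that the estimates for velocity, displacement and strain in Theorem \ref{T1} hold for one more time derivative.
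\end{remark}

\begin{remark}
Let $f_\e^M=0$ and $F_\e^0=0$, and let $f$ and $\partial_tf$ be bounded in $L^2(\Omega^b)$ uniformly in time. Cutting $f$ off after $T\ge1$ gives $N\le CT^{1/2}$. Since $\int_0^Th=\int_0^T\cI h+\cI h(T)$, Theorem \ref{T2} with $T=\e^{-2}$ gives
\[
\int_0^Tj_\e\,dt=\frac1T\int_0^Tj_0\,dt+O\big((\e\vert\ln\e\vert)^{1/2}\big)\quad\text{in }L^2(\Sigma).
\]
So the Darcy law remains valid on the time scale on which a volume of order one passes through the layer.
\end{remark}

\section{\textit{A priori} estimates}\label{S4}

Let $\cT$ be the space of fields in $H^1(\oM)^3$ which vanish in the solid and on the lateral boundary. Korn's inequality, applied cell by cell and in the bulk, gives
\begin{equation}\label{korn}
\nm\phi_{H^1(\Omega^b)}+\vert\phi\vert_f\ls\nm\phi_d\quad(\phi\in V_\e),\qquad\br\psi_M\ls\e\vert D\psi\vert_f\quad(\psi\in\cT).
\end{equation}
For the first bound one uses $\vert\phi\vert_f\ls\nm\phi_{L^2(S_\e^+)}+\e\vert D\phi\vert_f$. Likewise $\nm\Phi_m\ls\nm\Phi_b$ on $V_0$.

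Let $\nm W_{(s)}=\nm{(-\Delta_D)^{s/2}W}$, where $\Delta_D$ is the Dirichlet Laplacian of $\Sigma$. If $r\in H^1(\oM)$ has zero lateral trace, the one-dimensional trace inequality for its sine coefficients gives
\begin{equation}\label{trace}
\nm{r\vert_{S_\e^\pm}}+\e^{1/2}\nm{r\vert_{S_\e^\pm}}_{(1/2)}\ls\br r_M .
\end{equation}
For $h\in L^2(\Omega_\e)^3$ let $\nm h_*$ be the norm of the functional $m(h,\cdot)$ on $V_0$ with respect to $(\nm\Phi_b^2+\nm{\nabla W}^2)^{1/2}$.

\begin{lemma}\label{L1}
We have $\nm{v_\e^0-v^0}_d\ls\e N$. The functions $w_\e=v_\e-e^{-t}v_\e^0$ and $w_0=v_0-e^{-t}v^0$ solve \eqref{micro} on $V_\e$ and \eqref{macro}, with zero initial values and with forces $h_\e$ and $h_0$. The force $h_0$ is vertical in the layer, and for $i=0,1$
\begin{gather}
\big\Vert\,\nm{\partial_t^ih_\e}_m+\nm{\partial_t^ih_0}_m+\e^{-1}\nm{\partial_t^i(h_\e-h_0)}_*\big\Vert_{L^2_t}\ls N,\label{forces}\\
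\big\Vert\,\nm{\partial_t^iw_\e}_d+\nm{\partial_t^iw_0}_b\big\Vert_{L^2_t}+\sup_t\big(\nm{\partial_t^iw_\e}_m+\nm{\partial_t^iu_\e}_a+\nm{\partial_t^iE_0}\big)\ls N.\label{apriori}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{LStokes} the tractions $\tau^{0,\pm}$ of $v^0$ satisfy $\nm{\tau^{0,\pm}}\ls N$. For $\phi\in V_\e$ we have
\[
d(v_\e^0-v^0,\phi)=\frac1\e\int_{\oF}F_\e^0\cdot\phi+\sum_\pm\int_{S_\e^\pm}\tau^{0,\pm}\cdot\phi .
\]
For $\phi=v_\e^0-v^0$ the right-hand side is $\ls\e N\vert D\phi\vert_f$, by \eqref{korn} and \eqref{trace}. This proves the first claim.

Let $F^0=F_\e^0$ in the bulk and $F^0=-\frac12(\tau_3^{0,+}+\tau_3^{0,-})e_3$ in the layer. Then $b(v^0,\cdot)=m(F^0,\cdot)$ on $V_0$. The new forces are
\[
h_\e=f_\e+e^{-t}(v_\e^0-F_\e^0),\qquad h_0=f_0+e^{-t}(v^0-F^0).
\]
For $\Phi\in V_0$ we have $m(f_\e-f_0,\Phi)=\int_\Sigma(g_\e-g)W$ and $m(F_\e^0-F^0,\Phi)=d(v_\e^0-v^0,\Phi)$. Since $\nm\Phi_d\ls\nm\Phi_b+\nm{\nabla W}$, this gives \eqref{forces}.

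Estimate \eqref{apriori} follows from the energy identities for the Galerkin approximations and for their time derivatives. The force $h_\e$ vanishes in the solid, so by \eqref{korn} its work is absorbed by the dissipation, and no Gronwall factor appears. The initial acceleration is the $m$-projection of $h_\e(0)$. The macroscopic problem is treated in the same way.
\end{proof}

\section{Comparison of the microscopic and macroscopic spaces}\label{S5}

A \emph{cell} is now a square $K=\e(Y+\ell)$ with $\ell\in\mathbb Z^2$. We write $K^*$ for its $C\e$-neighborhood, with $C$ large enough. A subscript $K$ or $K^*$ restricts a norm to the points above this set, and a subscript $\partial$ restricts it to a $C\e$-neighborhood of the lateral boundary. Let $\mathcal A_\e$ be the average over the square of side $\e$ centered at $\x$. The smoothing operators $\cS_h$ and the operators $\fB_\e$, $\fB$, $L$ are defined in Appendix \ref{SA}.

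\begin{lemma}\label{L2}
Let $\phi\in H^1(\oM)^3$ have zero lateral trace. There is a smooth $\zeta'$, depending linearly on $\phi\vert_{\oS}$, such that $\zeta=\mathcal A_\e\zeta'$ has compact support in $\Sigma$ and $r=\phi-\KL(\zeta)$ satisfies
\begin{equation}\label{dec}
\nm{E(\zeta')}+\nm{E(\zeta)}+\e^{-2}\br r_s\ls\nm\phi_a,\qquad\br r_M\ls\e^2\nm\phi_a+\e\vert D\phi\vert_f .
\end{equation}
The same bounds hold with the left sides restricted to $K$ and the right sides to $K^*$.
\end{lemma}

\begin{proof}
Extend $\phi$ by zero in $\x$. Let $R_K$ be the rigid motion closest to $\phi$ in $L^2$ on the solid above $K$. Korn's inequality on $Z^s$ and on $Z$ gives
\[
\br{\phi-R_K}_{*,K}\ls\e\vert D\phi\vert_{*,K},\qquad *\in\{s,M\}.
\]
The solid parts of adjacent cells share a face portion of area $\gtrsim\e^2$. By the trace inequality, $\vert R_K-R_{K'}\vert\ls\e\nm\phi_{a,K^*}$ pointwise above $K$ whenever $\operatorname{dist}(K,K')\ls\e$. Since $R_K=0$ outside $\Sigma$, we may replace $R_K$ by zero for all cells within distance $5\e$ of $\partial\Sigma$, at the cost of enlarging $K^*$.

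Every rigid motion has the form $R_K=\KL(\zeta_K)$ with $\zeta_K=(U_K,W_K)$ affine and $E(\zeta_K)=0$. Near $K$ we have
\[
\e\vert U_K-U_{K'}\vert+\vert W_K-W_{K'}\vert\ls\e\nm\phi_{a,K^*}.
\]
Put $\zeta'=\sum_K\eta_K\zeta_K$, where $(\eta_K)$ is a smooth partition of unity at scale $\e$. The operator $\mathcal A_\e$ preserves affine functions. Hence $\zeta'-\zeta_K$ and $\zeta-\zeta_K$ obey the last bound near $K$, with a factor $\e^{-1}$ for each derivative. This gives the local estimates, and summation gives \eqref{dec}.
\end{proof}

Fix a parameter $1\le k\le\e^{-1/2}$, and let $L$ be the corresponding lifting from Lemma \ref{LLift}. We call $\phi\in V_\e$ and $\Phi=(\Phi^b,\zeta)\in V_0$ \emph{related} if
\[
\phi-\Phi^b=L(\phi\vert_{S_\e^\pm}-We_3)\quad\text{in }\Omega^\pm .
\]
With $r=\phi-\KL(\zeta)$, the argument of $L$ is $(\e U\mp\e\nabla W,0)+r$. So \eqref{trace} and \eqref{lift} give
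\begin{equation}\label{rel}
\begin{aligned}
\nm{\phi-\Phi}_m&\ls\e(\nm U+\nm{\nabla W})+\br r_M,\\
\nm{\phi-\Phi}_b+k\nm{\phi-\Phi^b}+k\vert\phi_3-W\vert_M&\ls\e\nm{E(\zeta)}+\e k^{1/2}(\nm U+\nm{\nabla W})+\e^{-1/2}\br r_M .
\end{aligned}
\end{equation}

We define two linear maps between related elements. The map $P:V_\e\to V_0$ takes $\zeta$ from Lemma \ref{L2}. The map $J:V_0\to V_\e$ is given in the layer by
\[
J\Phi=\phi_1-\fB_\e(\nabla\cdot\phi_1),\qquad\phi_1=\KL(\zeta)+\e^2\chi(x/\e)\cS_\e E(\zeta).
\]
In the layer it depends only on $\zeta$, and we also write $J\zeta$. By \eqref{fold} and \eqref{bog},
\begin{equation}\label{Jr}
\br{J\zeta-\KL(\zeta)}_M+\e\vert DJ\zeta\vert_M\ls\e^2\nm{E(\zeta)} .
\end{equation}

\begin{lemma}\label{L3}
Let $E=E(\zeta)$ and $E'=E(\xi)$ belong to $H^1(\Sigma)$, and let $\phi\in V_\e$. Then
\begin{align}
\vert a(J\zeta,\phi)-a_0(\zeta,P\phi)\vert&\ls\e\nm E_{H^1}\nm\phi_a+(\e\nm E\nm E_{H^1})^{1/2}\nm\phi_{a,\partial},\label{con1}\\
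\vert a(J\zeta,J\xi)-a_0(\zeta,\xi)\vert&\ls\e\big(\nm E_{H^1}\nm{E'}+\nm E\nm{E'}_{H^1}\big).\label{con2}
\end{align}
\end{lemma}

\begin{proof}
Let $\tilde E=\cS_\e E$. Put $o_K=\e\nm{\nabla E}_{K^*}$ if $K^*\subset\Sigma$, and $o_K=\nm E_{K^*}$ otherwise. Then
\[
\nm{E-\tilde E}_K+\e^2\sup_{\operatorname{dist}(\cdot,K)\le\e}\vert\nabla\tilde E\vert\ls o_K .
\]
Since $\nm E_\partial^2\ls\e\nm E\nm E_{H^1}$, the sum $O=\sum_Ko_K\nm\phi_{a,K^*}$ is bounded by the right-hand side of \eqref{con1}.

Let $\sigma(y)E=A(ME+D_y(\chi E))$, extended by zero to $Z$. Differentiating $J\zeta$ in the solid gives
\[
a(J\zeta,\phi)=\e^{-2}\int_{\oM}\sigma(x/\e)\tilde E:D\phi
\]
up to an error $\ls O$. Insert the decomposition $\phi=\KL(\mathcal A_\e\zeta')+r$ from Lemma \ref{L2}. By \eqref{cellS}, the six stress fields which make up $\sigma$ are divergence free and traction free. Hence in the term with $r$ the derivative can be moved onto $\tilde E$. By the local form of \eqref{dec}, this term is $\ls O$.

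The other term equals $\int_\Sigma c(\x/\e)\tilde E\cdot\mathcal A_\e E(\zeta')$, where $c(\bar y)E\cdot E''=\int_{-1}^1\sigma E:ME''\,dy_3$. The function $c$ is periodic, lies in $L^2(Y)$, and has mean $\bA$. Therefore, on $K$,
\[
\big\vert\mathcal A_\e\big[(c(\cdot/\e)-\bA)\tilde E\big]\big\vert\ls\e^{-1}o_K .
\]
Since $\mathcal A_\e$ is symmetric, replacing $c$ by $\bA$ and then $\tilde E$ by $E$ costs $\ls O$. This proves \eqref{con1}.

For \eqref{con2} we repeat the argument with $\phi=J\xi=\KL(\xi)+\e^2\chi\cS_\e E'$ in the solid, and with $\nm{E'}_{K^*}$ in place of $\nm\phi_{a,K^*}$. The only new term is
\[
\int_\Sigma(c(\x/\e)-\bA)\tilde E\cdot(E'-\mathcal A_\e E').
\]
It is $\ls\e\nm E\nm{\nabla E'}$, because $\tilde E$ vanishes within distance $\e$ of $\partial\Sigma$.
\end{proof}

\section{Resolvent estimates and proof of Theorem \ref{T1}}\label{S6}

Let $\Re\lambda>0$ and put
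\[
\mu=\vert\lambda\vert,\qquad k=(1+\mu)^{1/2}.
\]
This $k$ is used in $L$, $P$ and $J$. We complexify all spaces and extend the forms bilinearly. Split $m=m'+m''$, where $m''$ contains the tangential components in the layer. On $V_\e$ and $V_0$, respectively, we consider the symmetric forms
\[
B_\e=\lambda m+d+\lambda^{-1}a,\qquad B_0=\lambda m'+b+\lambda^{-1}a_0 .
\]
For $i=1,2$ let $\nm\phi_{X_i}^2=\nm\phi_b^2+k^i\nm\phi_{m'}^2$. These are Hilbert norms on the space $X$ of pairs $(\phi\vert_{\Omega^b},\phi_3\vert_{\oM})\in H^1\times L^2$ whose first entry has zero lateral trace. Every $G\in X'$ acts on both $V_\e$ and $V_0$. The form $\ell=\lambda m'+b$ is bounded in $X_2$, uniformly in $\lambda$. The energy norms are
\[
\tn\phi^2=\nm\phi_{X_2}^2+\vert D\phi\vert_f^2+\mu^{-1}\nm\phi_a^2\ \text{ on }V_\e,\qquad\tn\Phi^2=\nm\Phi_{X_2}^2+\mu^{-1}\nm{E(\zeta)}^2\ \text{ on }V_0 .
\]

We call $\lambda$ a \emph{low frequency} if $\e k^2\le c_*$, where $c_*\le1$ is a small constant fixed below. In that case \eqref{dec} and \eqref{rel} give
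\begin{equation}\label{Pest}
\nm\phi_{m''}\le\nm{\phi-P\phi}_m\ls\e k\tn\phi,\qquad\nm{\phi-P\phi}_{X_2}\ls(\e k^{3/2}+\e^{1/2})\tn\phi\ls(\e k)^{1/2}\tn\phi .
\end{equation}
The shifted forms $B^\sharp=B+(k^2-\lambda)m'$ satisfy
\begin{equation}\label{coer}
\tn\phi^2\ls\vert B^\sharp(\phi,\overline\phi)\vert .
\end{equation}
This holds on $V_0$ for all $\lambda$, and on $V_\e$ at low frequencies. To see it, multiply by $e^{i(\arg\lambda)/2}$ and take real parts. The only term without a sign is $\lambda m''$. It is $\ls\e^2k^4\tn\phi^2$ by \eqref{Pest}, and is absorbed if $c_*$ is small.

A \emph{solution pair} is a pair $(\Phi,G)\in V_0\times X'$ with $B_0(\Phi,\cdot)=G$ on $V_0$. Its \emph{size} is $\Lambda=\tn\Phi+\nm G_{X_2'}$.

\begin{lemma}\label{L4}
For every $\lambda$ and every solution pair, with $\zeta=(U,W)$ and $E=E(\zeta)$,
\begin{gather}
k\nm E+\nm E_{H^1}\ls\mu\Lambda,\qquad\nm U+\nm{\nabla W}\ls\Lambda,\label{reg}\\
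\Lambda\ls k^{1/2}\nm\Phi_b+\nm G_{X_2'},\qquad\Lambda\ls k^{1/2}\nm G_{X_1'} .\label{damp}
\end{gather}
\end{lemma}

\begin{proof}
For $\xi=(U',W')$ let $\iota\xi=(L(W'e_3),\xi)\in V_0$. By \eqref{lift} and the equation,
\begin{equation}\label{iota}
\nm{\iota\xi}_{X_2}\ls\nm{W'}_{(1/2)}+k\nm{W'},\qquad\vert a_0(\zeta,\xi)\vert\ls\mu\Lambda\nm{\iota\xi}_{X_2}.
\end{equation}
The bound $k\nm E\ls\mu\Lambda$ follows from the definition of $\Lambda$ if $\mu\ge1$, and from \eqref{iota} with $\xi=\overline\zeta$ if $\mu\le1$. Next split $\xi=(0,\cS_{1/k}W')+(U',W'-\cS_{1/k}W')$. By \eqref{smooth} and \eqref{iota},
\[
\vert a_0(\zeta,\xi)\vert\ls(k\nm E+\mu\Lambda)\nm{\nabla W'} .
\]
Lemma \ref{LPlate} now gives $\nm E_{H^1}\ls\mu\Lambda$ and $\nm U\ls\nm{\nabla W}$. Since $\nm{\nabla W}^2\ls\nm W\nm E\ls\Lambda^2$, we have \eqref{reg}.

By \eqref{coer}, $\Lambda\ls\nm\Phi_{X_2}+\nm G_{X_2'}$. For $\mu\le1$ this is the first bound in \eqref{damp}. For $\mu\ge1$ put $\Phi_1=\iota(U,W-\cS_{1/k}W)$ and $\Phi_2=\Phi-\Phi_1$. The trace theorem gives $\nm W_{(1/2)}\ls\nm\Phi_b$. Hence, by \eqref{smooth},
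\[
\nm{\Phi_1}_{X_2}+k^{-1}\nm{\nabla^2\cS_{1/k}W}\ls k^{1/2}\nm\Phi_b .
\]
Testing the equation with $\overline{\Phi_2}$ we find
\[
\nm\Phi_{X_2}^2\ls\vert\ell(\Phi,\overline\Phi)\vert=\big\vert\ell(\Phi,\overline{\Phi_1})+G(\overline{\Phi_2})-\lambda^{-1}a_0(\Phi,\overline{\Phi_2})\big\vert\ls\Lambda\big(k^{1/2}\nm\Phi_b+\nm G_{X_2'}\big).
\]
This gives the first bound. For the second, combine it with
\[
\nm\Phi_b^2\le\Re G(\overline\Phi)\ls\nm G_{X_1'}\big(\nm\Phi_b+k^{-1/2}\Lambda\big).\qedhere
\]
\end{proof}

At low frequencies, \eqref{rel}, \eqref{Jr} and \eqref{reg} show that every solution pair satisfies
\begin{equation}\label{Jest}
k\nm{J\Phi-\Phi}_m+\nm{J\Phi-\Phi}_{X_2}+\vert DJ\Phi\vert_f\ls\e k\Lambda,\qquad\tn{J\Phi}\ls\Lambda .
\end{equation}
We say that a linear functional $\rho$ on $V_\e$ is a \emph{residual of size $\Theta$} if
\[
\vert\rho(\phi)\vert\ls(\e k)^{1/2}\Theta\tn\phi,\qquad\vert\rho(J\Psi)\vert\ls\e k\,\Theta\Lambda'
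\]
for all $\phi\in V_\e$ and all solution pairs $(\Psi,G')$, where $\Lambda'$ is the size of the pair.

\begin{lemma}\label{L5}
At low frequencies, if $(\Phi,G)$ is a solution pair of size $\Lambda$, then $\rho=G-B_\e(J\Phi,\cdot)$ is a residual of size $\Lambda$.
\end{lemma}

\begin{proof}
For arbitrary $\phi\in V_\e$ and $\Psi\in V_0$ we have
\begin{align*}
\rho(\phi)={}&\big[G-\ell(\Phi,\cdot)\big](\phi-\Psi)-\lambda^{-1}\big[a(J\Phi,\phi)-a_0(\Phi,\Psi)\big]\\
&-\ell(J\Phi-\Phi,\phi)-\lambda m''(J\Phi,\phi)-(d-b)(J\Phi,\phi).
\end{align*}
The second line is $\ls\e k\Lambda\tn\phi$ by \eqref{Pest} and \eqref{Jest}. For $\Psi=P\phi$, the first line is $\ls(\e k)^{1/2}\Lambda\tn\phi$ by \eqref{Pest}, \eqref{con1} and \eqref{reg}. If $\phi=J\Psi$ for a solution pair of size $\Lambda'$, the first line is $\ls\e k\Lambda\Lambda'$ by \eqref{Jest}, \eqref{con2} and \eqref{reg}.
\end{proof}

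\begin{proposition}\label{P1}
Let $c_*$ be small enough and $\lambda$ a low frequency. If $e\in V_\e$ and $\rho=B_\e(e,\cdot)$ is a residual of size $\Theta$, then
\[
\nm e_{X_1}\ls\e k^{3/2}\Theta,\qquad\tn e\ls\e^{1/2}k\,\Theta .
\]
\end{proposition}

\begin{proof}
For $\nm G_{X_1'}\le1$ let $z\in V_\e$ solve $B_\e(z,\cdot)=G$. Let $\eta$ be the supremum of $\nm z_{X_1}$ over all such $G$. It is finite by the Lax-Milgram lemma, since $\Re\lambda>0$.

Put $s=k^2-\lambda$, and let $\Psi\in V_0$ solve $B_0^\sharp(\Psi,\cdot)=G+sm'(z,\cdot)$. The right-hand side has $X_2'$-norm $\ls k^{1/2}(1+\eta)$. By \eqref{coer}, $\Psi$ and $G'=G+sm'(z-\Psi,\cdot)$ form a solution pair of size $\Lambda'\ls k^{1/2}(1+\eta)$. Moreover,
\[
B_\e^\sharp(z-J\Psi,\cdot)=G'-B_\e(J\Psi,\cdot)-sm'(J\Psi-\Psi,\cdot).
\]
Lemma \ref{L5}, \eqref{Jest} and \eqref{coer} give $\tn{z-J\Psi}\ls(\e k)^{1/2}\Lambda'$. By symmetry,
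\[
\vert G(e)\vert=\vert\rho(z)\vert\le\vert\rho(J\Psi)\vert+\vert\rho(z-J\Psi)\vert\ls\e k\,\Theta\Lambda' .
\]
Taking the supremum over $G$ we obtain
\begin{equation}\label{schatz}
\nm e_{X_1}\ls\e k^{3/2}(1+\eta)\Theta .
\end{equation}

To bound $\eta$, let $\Phi$ be the macroscopic solution with the same right-hand side $G$ as $z$. This pair has size $\ls k^{1/2}$ by \eqref{damp}, and its proof shows $\nm\Phi_{X_1}\ls1$. By Lemma \ref{L5} we may apply \eqref{schatz} to $z-J\Phi$. With \eqref{Jest} this yields $\eta\ls1+\e k^2(1+\eta)$. Hence $\eta\ls1$ if $c_*$ is small, and \eqref{schatz} is the first claim. Finally, \eqref{coer} gives
\[
\tn e\ls(\e k)^{1/2}\Theta+k\nm e_{m'}\ls\big((\e k)^{1/2}+\e k^2\big)\Theta\ls\e^{1/2}k\,\Theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A hat denotes the Laplace transform on a line $\Re\lambda=\sigma\in(0,1]$. We call a function of $\lambda$ \emph{admissible} if its $L^2$-norm on this line is $\ls N$, uniformly in $\sigma$. Note that $k^2$ is comparable to $\vert1+\lambda\vert$. By Lemma \ref{L1},
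\[
B_\e(\hat w_\e,\cdot)=m(\hat h_\e,\cdot),\qquad B_0(\hat w_0,\cdot)=m'(\hat h_0,\cdot).
\]
Let $\zeta=(U,W)=\lambda\hat\zeta_0$ be the plate component of $\hat w_0$, and $E=E(\zeta)$.

\medskip\noindent\textbf{Step 1:} \textit{(Size of the data)}
Put $n=\nm{\hat h_\e}_m+\nm{\hat h_0}_m+\e^{-1}\nm{\hat h_\e-\hat h_0}_*$. Since $\lambda\hat h=\widehat{\partial_th}+h(0)$, \eqref{forces} gives $k^2n\ls n_1+N$ with $n_1$ admissible. As $k^{-3/2}$ is square integrable, $k^{1/2}n$ is admissible. Also $\e^{1/2}k^2n$, restricted to the low frequencies, is admissible, because these form an interval of length $\ls\e^{-1}$.

Let $\Lambda$ be the size of the pair $(\hat w_0,m'(\hat h_0,\cdot))$. By \eqref{damp} and \eqref{apriori},
\begin{equation}\label{Lam}
k^{3/2}\Lambda\ls k^2\nm{\hat w_0}_b+k^{1/2}n\quad\text{is admissible.}
\end{equation}
With $\Theta=\Lambda+n/k+(\e k)^{1/2}n$, the function $\Xi=k^{3/2}\Theta$ is therefore admissible on the low frequencies.

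\medskip\noindent\textbf{Step 2:} \textit{(Low frequencies)}
Let $\rho_1=m(\hat h_\e-\hat h_0,\cdot)$. Writing $\phi=P\phi+(\phi-P\phi)$ and using \eqref{dec} and \eqref{Pest}, we get $\vert\rho_1(\phi)\vert\ls\e kn\tn\phi$. Writing $J\Psi=\Psi+(J\Psi-\Psi)$ and using \eqref{reg} and \eqref{Jest}, we get $\vert\rho_1(J\Psi)\vert\ls\e n\Lambda'$.

Together with Lemma \ref{L5}, this shows that Proposition \ref{P1} applies to $e=\hat w_\e-J\hat w_0$ with the above $\Theta$. Using \eqref{Pest} for the tangential components, we obtain
\begin{equation}\label{low}
\tn{\hat w_\e}+k\nm{\hat w_\e}_m\ls\Theta,\qquad\nm{\hat w_\e-\hat w_0}_b+\nm{\hat w_\e-\hat w_0}_m\ls\e\Xi,\qquad\nm e_a\ls\e^{1/2}k^2\Theta .
\end{equation}

\medskip\noindent\textbf{Step 3:} \textit{(The fluid)}
At the remaining frequencies $1\ls\e k^2$. There $\e^{-1}(\nm{\hat w_\e}_d+\nm{\hat w_0}_b)$ is admissible by \eqref{apriori}. We apply Plancherel's theorem, let $\sigma\to0$, and add $e^{-t}(v_\e^0-v^0)$. This bounds the first two terms in \eqref{E1}.

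Next we apply $\cI$ to the difference of the bulk equations and test with $\fB\cI(p_\e-p_0)$. This gives
\[
\nm{\cI(p_\e-p_0)}\ls\nm{\cI(v_\e-v_0)}_b+\nm{\cI\partial_t(v_\e-v_0)} .
\]
Since $\cI\partial_th=h-\cI h-e^{-t}h(0)$, the proof of \eqref{E1} is complete.

\medskip\noindent\textbf{Step 4:} \textit{(The solid)}
Now take $\sigma=1$, so that $\mu$ and $k^2$ are comparable. In the solid $\hat u_\e=\hat w_\e/\lambda$. At high frequencies we estimate the microscopic and macroscopic terms in \eqref{E2} and \eqref{E3} separately. By \eqref{apriori} and \eqref{dec} their time derivatives are $\ls N$ uniformly in time, so these frequencies contribute $\ls\e N$.

At low frequencies, \eqref{low} covers the first term in \eqref{E2}. By \eqref{fold}, \eqref{mod} and \eqref{reg}, the transform of the difference in \eqref{E3} is
\[
\ls\mu^{-1}\big(\nm e_a+\omega(E)\big)\ls\e^{1/2}\Theta .
\]
Let $\zeta_\e=(U_\e,W_\e)$ be the plate component of $P\hat w_\e$. By \eqref{dec}, the second term in \eqref{E2} is settled once we show
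\begin{equation}\label{tang}
\nm{U_\e-U}+\nm{\nabla(W_\e-W)}\ls\e\mu\Xi .
\end{equation}

For $\nm{q_1}+\nm{q_2}\le1$ put $q(U',W')=\int_\Sigma q_1\cdot U'+q_2\cdot\nabla W'$. Let $\xi=(U_\xi,W_\xi)$ solve
\[
a_0(\xi,(U',W'))+\mu^2\int_\Sigma W_\xi W'=q(U',W')\qquad\text{for all }(U',W').
\]
Then $\nm{E(\xi)}+\mu\nm{W_\xi}\ls1$, and $\nm{E(\xi)}_{H^1}\ls\mu$ by Lemma \ref{LPlate}. For $\Psi=\iota\xi$, the estimates \eqref{lift}, \eqref{rel} and \eqref{Jr} give
\[
\mu\nm\Psi_m+\nm\Psi_b\ls1,\qquad\nm{J\Psi-\Psi}_m+k^{-1/2}\nm{J\Psi-\Psi}_b+\vert DJ\Psi\vert_f\ls\e .
\]
We write
\[
q(\zeta_\e-\zeta)=\mu^2\!\int_\Sigma W_\xi(W_\e-W)+\big[a_0(\xi,\zeta_\e)-a(J\Psi,\hat w_\e)\big]+\big[a(\hat w_\e,J\Psi)-a_0(\hat w_0,\Psi)\big].
\]
The first term is $\ls\e\mu\Xi$ by \eqref{Pest} and \eqref{low}. For the second we use \eqref{con1} with
\[
\nm{\hat w_\e}_a\ls k\Theta,\qquad\nm{\hat w_\e}_{a,\partial}\ls\nm e_a+(\e\nm E\nm E_{H^1})^{1/2}\ls\e^{1/2}k^2\Theta .
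\]
It is $\ls\e k^3\Theta\ls\e\mu\Xi$. By the two equations, the third term is $\lambda$ times
\begin{multline*}
m(\hat h_\e-\hat h_0,\Psi)-(\lambda m+b)(\hat w_\e-\hat w_0,\Psi)\\
+m(\hat h_\e-\lambda\hat w_\e,J\Psi-\Psi)-b(\hat w_\e,J\Psi-\Psi)-(d-b)(\hat w_\e,J\Psi).
\end{multline*}
Each of these five terms is $\ls\e\Xi$, by \eqref{low} and $n\le k\Theta$. This proves \eqref{tang}, and Plancherel's theorem gives \eqref{E2} and \eqref{E3}.
\end{proof}

\section{The second order corrector and the Darcy law}\label{S7}

We begin with a stationary estimate in the layer.

\begin{lemma}\label{L6}
Let $v\in H^1(\oM)^3$ have zero lateral trace and be divergence free in the pores. Let $p$ and $F_\e$ be square integrable on $\oF$, and let $c=(E(\zeta),\tau^+,\tau^-,F)$ be square integrable on $\Sigma$. Suppose that for all $\psi\in\cT$
\begin{equation}\label{layer}
\Big\vert\frac1\e\int_{\oF}\big((Dv-pI):D\psi-F_\e\cdot\psi\big)-\sum_\pm\int_{S_\e^\pm}\tau^\pm\cdot\psi\Big\vert\le\e R_0\vert D\psi\vert_f .
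\end{equation}
Put $R=R_0+\nm{T_\e F_\e-F}+\omega(c)$. Then, with norms over $\Sigma\times Z^f$,
\[
e_v:=\nm{\e^{-1}T_\e Dv-ME(\zeta)-D_y\bv[c]}\ls\nm{v-J\zeta}_a+R,\qquad\nm{\e^{-1}T_\e p-\bp[c]}\ls e_v+R .
\]
\end{lemma}

\begin{proof}
We use the notation $G^\e(x)=(\cS_\e G)(\x,x/\e)$ from \eqref{fold}. Put
\[
\mathcal E=ME(\zeta)+D_y\bv[c],\qquad\mathcal E_1=\e^{-1}Dv-\mathcal E^\e,\qquad q=\e^{-1}p-\bp[c]^\e .
\]
By \eqref{fold}, $\vert\mathcal E_1\vert_f$ and $\vert q\vert_f$ differ from the two quantities to be estimated by $O(\omega(c))$.

Let $\psi\in\cT$. We rescale \eqref{cellF} with data $c(\bar z)$, test it with $\rho_\e(\x-\bar z)\theta_\e(\bar z)\psi(x)$, and integrate over $\bar z$. Here $\rho_\e$ and $\theta_\e$ are the kernel and the cut-off in $\cS_\e$. The term in which the derivative falls on the kernel is $\ls\omega(c)\vert\psi\vert_f$ by \eqref{fold}. Subtracting the result from \eqref{layer} and using \eqref{korn} and \eqref{trace}, we get
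\begin{equation}\label{stress}
\Big\vert\frac1\e\int_{\oF}(\mathcal E_1-qI):D\psi\Big\vert\ls R\vert D\psi\vert_f .
\end{equation}
The choice $\psi=\fB_\e\overline q$ gives the pressure estimate.

Let $z=v-\KL(\zeta)-\e^2\bv[c]^\e$. Then $\vert\e^{-1}Dz-\mathcal E_1\vert_f\ls\omega(c)$, and $z=v-J\zeta$ in the solid. We decompose $z$ by Lemma \ref{L2} and extend the solid remainder by Lemma \ref{LExt}. This gives a field $z'$ with $z-z'\in\cT$ and $\vert Dz'\vert_M\ls\e\nm z_a$. Put
\[
\psi=\e^{-1}\big(z-z'-\fB_\e\nabla\cdot(z-z')\big).
\]
This field is divergence free. Since $\operatorname{tr}\mathcal E_1=0$, we have $\vert D\psi-\mathcal E_1\vert_f\ls\nm z_a+\omega(c)$. Testing \eqref{stress} with $\overline\psi$ gives $\vert\mathcal E_1\vert_f\ls\nm z_a+R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1:} \textit{(The macroscopic coefficients)}
By \eqref{reg} and \eqref{Lam}, $\nm{\partial_tE_0}_{L^2_t(L^2)}\ls N$. Lemma \ref{LStokes} then gives $\nm{\tau^\pm}_{L^2_t(H^{1/2}(\Sigma))}\ls N$. The operator $\cI$ corresponds to division by $1+\lambda$. In the notation of Section \ref{S6}, \eqref{mod} and \eqref{reg} give
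\[
k^{-2}\big(\omega(E)+\omega(\lambda W)\big)\ls\e^{1/2}\Lambda .
\]
Using \eqref{mod} also for the tractions, we find
\begin{equation}\label{coef}
\big\Vert\omega(\cI\partial_tE_0)+\omega(\cI\tau^\pm)+\omega(\cI\partial_{tt}u_0^3)\big\Vert_{L^2_t}\ls(\e\vert\ln\e\vert)^{1/2}N .
\end{equation}
Only the macroscopic problem and its data enter this estimate.

\medskip\noindent\textbf{Step 2:} \textit{(The equation in the layer)}
We claim that, for almost every $t$, \eqref{layer} holds for $(v_\e,p_\e)$ with $c=c_0$, $F_\e=f_\e^M-\partial_tv_\e$ and
\[
R_0\ls\e^{-1/2}\nm{v_\e-v_0}_b+\nm{\partial_t(v_\e-v_0)} .
\]
Let $O_\e=\{x\in\Omega^b:\vert x_3\vert<\e\}$. We extend $\psi\in\cT$ to the bulk by reflection and cut-off, with support in $\overline{O_\e}$ and $\e^{-1}\nm\psi+\nm{\nabla\psi}\ls\e^{1/2}\vert D\psi\vert_f$. By \eqref{micro} and the definition of $\tau^\pm$, the expression inside the modulus in \eqref{layer} equals
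\[
-\int_{O_\e}\Big(\partial_t(v_\e-v_0)\cdot\psi+\big(D(v_\e-v_0)-(p_\e-p_0)I\big):D\psi\Big).
\]
Let $q=1_{O_\e}(p_\e-p_0)$. Since $\nm q_{(H^1)'}\ls\e^{1/2}\nm q$, testing the bulk equations with $\fB q$ gives
\[
\nm q\ls\nm{v_\e-v_0}_b+\e^{1/2}\nm{\partial_t(v_\e-v_0)} .
\]
This proves the claim. The argument is linear, so it also applies to the Laplace transforms.

The quantity $R$ of Lemma \ref{L6} is thus bounded by a constant times
\[
\e^{-1/2}\nm{v_\e-v_0}_b+\nm{\partial_t(v_\e-v_0)}+\vert\partial_t(v_\e-v_0)\vert_f+\nm{T_\e f_\e^M-f_0^M}+\omega(\partial_tE_0,\tau^\pm,\partial_{tt}u_0^3,f_0^M).
\]
Let $R(\lambda)$ be this expression with every function replaced by its transform. By \eqref{apriori}, \eqref{E1} and Step 1, $R(\lambda)$ is admissible. By \eqref{E1} and \eqref{coef}, the $L^2$-norm of $k^{-2}R(\lambda)$ is bounded by the right-hand side of \eqref{E4}.

\medskip\noindent\textbf{Step 3:} \textit{(Strain rate and pressure)}
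Let $\cD_\e$ be one of the first two differences. At low frequencies, Lemma \ref{L6} and \eqref{low} give
\[
\nm{\hat\cD_\e}\ls\e^{1/2}k^{1/2}\Xi+R(\lambda).
\]
At high frequencies we bound $e_v$ by $\e^{-1}\vert D\hat v_\e\vert_f+\nm{\hat c_0}$. This is admissible, since
\[
\e^{-1}\vert D\hat v_\e\vert_f\ls k^2\nm{\hat w_\e}_d+k^{-2}N .
\]
By Lemma \ref{L6} the pressure difference is admissible there as well, and division by $k^2$ gains a factor $\e$. Plancherel's theorem and $\sigma\to0$ give both assertions.

\medskip\noindent\textbf{Step 4:} \textit{(Relative velocity and flux)}
We have $D_y(\e^{-2}T_\e v_\e)=\e^{-1}T_\e Dv_\e$. So Korn's inequality $\nm{(I-\Pi)\phi}_{H^1(Z^f)}\ls\nm{D_y\phi}_{L^2(Z^f)}$ settles the third difference. For the fourth we take the trace on $S^+$ and compute the flux of the limit.

Write $v_2=\bv[\partial_tE_0,0,0,0]+v'$, where $v'=\bv[0,\tau^+,\tau^-,F]$ and $F=f_0^M-\partial_{tt}u_0^3e_3$. Then $\Pi v'=0$. Testing the problems for $\bw$ and $v'$ with each other gives
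\[
\int_{S^+}v_3'=\int_{Z^f}D_y\bw:D_yv'=\int_{Z^f}F\cdot\bw+\sum_\pm\tau^\pm\cdot\int_{S^\pm}\bw .
\]
The field $\bw$ is periodic and divergence free, and $\int_{S^+}\bw_3=\kappa$. Its flux through every horizontal section is therefore $\kappa$, and $\int_{Z^f}\bw_3=2\kappa$. On $\Sigma$ we have $\partial_3v_{0,3}^\pm=-\nabla_{\x}\cdot v_{0,\parallel}^\pm=0$, so $\tau_3^++\tau_3^-=p_0^--p_0^+$. This gives \eqref{darcy}.

Finally, take two smooth fields supported near $S^+$ and $S^-$, each with unit upward flux through that face. Since $Z^f$ is connected, their sum can be made divergence free by a correction in $H_0^1(Z^f)^3$. Testing the problem for $\bw$ with this field shows $D_y\bw\ne0$, that is, $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Consider the macroscopic solutions with the $\e$-dependent data $T_\e f_\e^M$ and $v^0$. Under the assumptions of \cite{GJN}, $N$ is bounded. By Lemma \ref{L1} these data converge weakly to the limit data of \cite{GJN}. By \eqref{apriori}, Step 1 above and uniqueness, the coefficients $(\partial_tE_0,\tau^\pm,\partial_{tt}u_0^3)$ converge weakly in $L^2((0,T)\times\Sigma)$ to those of the limit solution.

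Let $z_\e\in\cT$ and $q_\e$ solve $\nabla\cdot z_\e=0$ and
\[
\int_{\oF}(Dz_\e-q_\e I):D\psi=\int_{\oF}f_\e^M\cdot\psi\qquad(\psi\in\cT).
\]
By \eqref{korn} and \eqref{bog}, $\e^{-2}T_\e z_\e$ and $\e^{-1}T_\e q_\e$ are bounded in $L^2((0,T)\times\Sigma)$ with values in $H^1(Z)$ and $L^2(Z^f)$. Weak limits of the former are $Y$-periodic \cite{CDG}. Testing with $\psi(t,\x,x/\e)$ identifies the limits as $\bv[0,0,0,f_0^M]$ and $\bp[0,0,0,f_0^M]$.

The pair $(v_\e-z_\e,p_\e-q_\e)$ satisfies \eqref{layer} with $F_\e=-\partial_tv_\e$. Steps 2 and 3 apply to it with $F=-\partial_{tt}u_0^3e_3$ and without $\delta_\e$. The corresponding differences are bounded, and their images under the injective operator $\cI$ tend to zero. Hence they tend to zero weakly. Adding the two parts and using Step 4 completes the proof.
\end{proof}

\section{Optimality of the rates}\label{S8}

\begin{proof}[Proof of Theorem \ref{T3}]
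(i) Choose $T$ with $\nabla\partial_tu_0^3\not\equiv0$ on $(0,T)$. Write $v_\e=\KL(U_\e,W_\e)+r_\e$ as in Lemma \ref{L2}. Theorem \ref{T2} gives $\vert Dv_\e\vert_f=O(\e)$ in $L^2(0,T)$. So $\br{r_\e}_M=O(\e^2)$ there, by \eqref{dec} and \eqref{apriori}. The tangential traces of $v_0$ vanish, and thus
\[
\nm{v_\e-v_0}_{H^1(\Omega^b)}\gtrsim\nm{v_{\e,\parallel}\vert_{S_\e^+}-v_{\e,\parallel}\vert_{S_\e^-}}\ge2\e\nm{\nabla W_\e}-C\br{r_\e}_M .
\]
By Theorem \ref{T1}, $W_\e\to\partial_tu_0^3$ in $L^2((0,T)\times\Sigma)$. Weak lower semicontinuity gives the claim.

\medskip
For the other two parts let $\Delta_*(z)$, $*\in\{s,f\}$, be the distance of $z$ from the rigid motions in $L^2(\partial Z^*\cap\{y_1=0\})$. If $z'$ vanishes on this face, Korn's inequality gives
\begin{equation}\label{face}
\Delta_*(z)\ls\nm{D_y(z-z')}_{L^2(Z^*)} .
\end{equation}
For $0<x_1<\e$ this applies to $z'=\e^{-2}T_\e u_\e$ and to $z'=\e^{-2}T_\e\cI v_\e$. Let $Z^s$ be the slab $Y\times(-\frac12,\frac12)$ with a vertical cylindrical hole of radius $\delta<\frac18$, and let $AB=2B+(\operatorname{tr}B)I$.

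\medskip
(ii) Center the hole, and let $E^*=(0,e_1\otimes e_1)$. Without the hole, the corrector for $E^*$ is $\chi^0=\frac16y_3^2e_3$, up to a constant. Its stress is
\[
\sigma^0=y_3\operatorname{diag}\big(-\tfrac83,-\tfrac23,0\big)=y_3\operatorname{cof}\nabla^2\varphi,
\]
where $\varphi(\bar y)$ is a quadratic form centered at the hole. Multiply $\varphi$ by a cut-off at scale $\delta$ which vanishes near the hole. The resulting stress is periodic, divergence free and traction free in $Z^s$, and it differs from $\sigma^0$ by $O(\delta)$ in $L^2$. Hence $\nm{D_y(\chi E^*-\chi^0)}_{L^2(Z^s)}=O(\delta)$.

On $y_1=0$ the field $QE^*$ vanishes and $\chi^0$ is not rigid. Korn's inequality on the fixed box $Z^s\cap\{y_1<\frac14\}$ therefore gives $\Delta_s(QE^*+\chi E^*)>0$ for small $\delta$. We fix such a $\delta$.

By symmetry in $y_3$, membrane and bending terms decouple. Take $\tilde u_1=0$ and
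\[
u_0^3=\alpha(t)\prod_{i=1}^2x_i^2(l_i-x_i)^2,\qquad0\ne\alpha\in C_0^\infty(0,T).
\]
Solve the bulk Stokes equations with $f=0$ and boundary velocity $\partial_tu_0^3e_3$, and define $g$ by the plate equation. By Lemma \ref{LStokes}, $g\in H^1_t(L^2(\Sigma))$. Let $f_0^M=\vert Z^f\vert^{-1}ge_3$, and let $f_\e^M$ be its cell average. Then $N$ is bounded.

The strain $E_0$ is smooth. On the open side $x_1=0$ it is a nonzero multiple of $\alpha(t)E^*$. Integrating the square of \eqref{face} with $z=QE_0+u_2$ over $t$ and $\{0<x_1<\e\}$ proves (ii).

\medskip
(iii) Moving the hole slightly in the direction $y_1$ translates $\bw$. We claim that $\Delta_f(\bw)>0$ for some position of the hole. Otherwise $\bw$ is rigid on each plane of an open family of planes $\{y_1=\text{const}\}$. On each plane it vanishes on the two lines $y_3=\pm\frac12$, and hence everywhere. By analyticity $\bw=0$ in $Z^f$, which contradicts $\kappa>0$. We fix such a position.

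Let $\varrho=(x_1^2+x_3^2)^{1/2}$. Define $\pi_\e$ on $\Omega^+$ as $\vert\ln\e\vert^{1/2}$ for $\varrho\le\e$, as zero for $\varrho\ge\e^{1/2}$, and by affine interpolation in $\ln\varrho$ in between. Then $\nm{\nabla\pi_\e}\ls1$ and $\nm{\pi_\e\vert_\Sigma}\to0$. Take $f=\alpha(t)\nabla\pi_\e$ in $\Omega^+$, and let all other forces be zero.

The macroscopic solution is the sum of the pure pressure $\alpha\pi_\e$ and the solution with plate load $-\alpha\pi_\e\vert_\Sigma$. We apply \eqref{coef} to the latter. Since $\omega$ controls the $L^2$-norm on the strip $\{0<x_1<\e\}$, we obtain on this strip
\[
\cI(Q\partial_tE_0+v_2)=-\vert\ln\e\vert^{1/2}(\cI\alpha)\,\bw+o\big((\e\vert\ln\e\vert)^{1/2}\big).
\]
Here the remainder is measured in $L^2$ over time and the strip, with values in $H^1(Z^f)$. Now \eqref{face} proves (iii).
\end{proof}

\section{Conclusion}\label{S9}

The Stokes-plate system approximates the bulk flow with an error of exact order $\e$ whenever the plate moves. The layer is permeable at order $\e^2$. By \eqref{darcy}, filtration is driven by the pressure jump, corrected by the inertia of the layer. The shear tractions, the rate of deformation of the plate and the force in the pores also contribute. In particular, $v_2$ is not determined by the motion of the solid alone, as was expected in \cite[Section 8]{GJN}.

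Some limitations remain. For forces which are only $H^1$ in time, the rates for the bulk pressure and the second order corrector are proved after the average $\cI$. Remark \ref{R1} removes it at the cost of one time derivative and a compatibility condition. The constants for the solid may depend on $T$. Finally, the coupling between fluid and solid is linearized, as in \cite{GJN}.

\appendix

\section{Auxiliary results}\label{SA}

\subsubsection*{Smoothing}

For $0<h\le1$ let $\theta_h$ be a cut-off which vanishes within distance $2h$ of $\R^2\setminus\Sigma$, equals one beyond distance $3h$, and satisfies $\vert\nabla\theta_h\vert\ls1/h$. With a standard mollifier $\rho_h$ of radius $h$ we set $\cS_hF=\rho_h*(\theta_hF)$. For $0\le s\le1$,
\begin{equation}\label{smooth}
h^{-s}\nm{W-\cS_hW}+\nm{\cS_hW}_{(s)}+h^{2-s}\nm{\nabla^2\cS_hW}\ls\nm W_{(s)} .
\end{equation}
The case $s=0$ is clear, $s=1$ follows from Hardy's inequality, and the rest follows by interpolation.

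By the triangle inequality and averaging, $\nm{F(\cdot+h)-F}\ls\omega(F)$ for all $\vert h\vert\ls\e$. Shifting across the sides of $\Sigma$ gives $\nm F_\partial\ls\omega(F)$. For $F\in L^2(\Sigma\times Z)$ let $F^\e(x)=(\cS_\e F)(\x,x/\e)$. Then
\begin{equation}\label{fold}
\nm{T_\e F^\e-F}+\e\big\vert(\nabla_{\x}\cS_\e F)(\x,x/\e)\big\vert_M\ls\omega(F)\ls\nm F .
\end{equation}
Indeed, we may replace $F$ by $G=\theta_\e F$ at the cost of $\nm F_\partial$. After unfolding, both terms are then bounded pointwise by
\[
C\e^{-2}\int_{\vert h\vert<3\e}\vert G(\x+h,y)-G(\x,y)\vert\,dh .
\]
In the same way, $\nm{F-\cS_\e F}+\nm{T_\e F-F}\ls\omega(F)$ if $F$ depends on $\x$ only. We also use
\begin{equation}\label{mod}
\omega(F)\ls(\e\nm F\nm F_{H^1(\Sigma)})^{1/2},\qquad\omega(F)\ls(\e\vert\ln\e\vert)^{1/2}\nm F_{H^{1/2}(\Sigma)} .
\end{equation}
For a Sobolev extension of $F$ to $\R^2$, the translation differences obey these bounds by Plancherel's theorem. It remains to bound $\nm F_\partial$. In the first case this is the trace inequality. In the second we split at normal frequency $1/\e$. The high part has norm $\ls\e^{1/2}\nm F_{H^{1/2}}$. The low part has norm $\ls\vert\ln\e\vert^{1/2}\nm F_{H^{1/2}}$ on every line parallel to the side.

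\subsubsection*{Divergence and lifting}

Every $q\in L^2(Z^f)$ is the divergence of an $H^1$-field vanishing on $\partial Z^f\setminus S^+$. To see this, remove the mean of $q$ with a fixed field supported near $S^+$ and apply Bogovski\u{\i}'s operator. Scaling cell by cell gives a right inverse $\fB_\e:L^2(\oF)\to\cT$ of the divergence.

On a convex domain, Bogovski\u{\i}'s operator with weight $\vartheta$ produces a field with divergence $q-\vartheta\int q$. It maps $H^s(\R^3)$ to $H^{s+1}(\R^3)$ for every real $s$, on distributions supported in the closed domain, and preserves this support \cite{CM}. We use it on $\Sigma\times(0,2H)$ with $\vartheta$ supported in $\{x_3>H\}$ and restrict to $\Omega^+$, and similarly for $\Omega^-$. This gives a right inverse $\fB$ of the divergence on $\Omega^b$, whose values vanish on $\Sigma$ and on the lateral boundary. The two operators satisfy
\begin{equation}\label{bog}
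\br{\fB_\e q}_M\ls\e\vert q\vert_f,\qquad\nm{\fB q}_{H^1}\ls\nm q,\qquad\nm{\fB q}\ls\nm q_{(H^1(\Omega^b))'} .
\end{equation}

\begin{lemma}\label{LLift}
For every $k\ge1$ there is a linear operator $L$ such that $Lh$ is divergence free in $\Omega^\pm$, vanishes on the lateral boundary, equals $h$ on $\Sigma$, and satisfies
\begin{equation}\label{lift}
\nm{Lh}\ls\nm{h_3}+k^{-1/2}\nm h,\qquad\nm{\nabla Lh}\ls\nm h_{(1/2)}+k^{1/2}\nm h .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be $\exp(-\vert x_3\vert(\sqrt{-\Delta_D}+k))h$, cut off smoothly near $x_3=\pm H$. By sine series, $\nm\phi\ls k^{-1/2}\nm h$ and $\nabla\phi$ obeys the second bound. Integration by parts gives $\nm{\nabla\cdot\phi}_{(H^1)'}\ls\nm\phi+\nm{h_3}$. Put $Lh=\phi-\fB(\nabla\cdot\phi)$.
\end{proof}

\subsubsection*{Extension}

\begin{lemma}\label{LExt}
Every $z\in H^1(\oS)^3$ with zero lateral trace has an extension $\tilde z\in H^1(\oM)^3$ with zero lateral trace and $\br{\tilde z}_M\ls\br z_s$.
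\end{lemma}

\begin{proof}
By \cite[Theorem 1]{GJN2} there is an extension $z'$ with this bound, but without the boundary condition. Let $\varrho=\operatorname{dist}(\x,\partial\Sigma)$ and $\vartheta=(1-2\operatorname{dist}(x,\oS)/\varrho)_+$. Then $\vartheta=1$ in the solid and $\vert\nabla\vartheta\vert\ls1/\varrho$. So $\tilde z=\vartheta z'$ has the required properties once we show
\[
\nm{z'/\varrho}_{L^2(\{\vartheta>0\})}\ls\e^{-1}\nm{z'}_{L^2(\oM)}+\nm{\nabla z'}_{L^2(\oM)} .
\]
Only points $x$ with $\varrho<c\e$, for a small $c$, need attention. Choose a solid point $x'$ with $\vert x-x'\vert<\varrho/2$, and let $x''$ be its mirror image in the nearest lateral face. Both points lie outside $\overline{\oF}$.

The domains $\e^{-1}\oF$ are uniformly Lipschitz, since only finitely many local configurations occur. Hence $x'$ and $x''$ are joined by a curve of length $\ls\varrho$ whose points $y$ satisfy
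\[
\operatorname{dist}(y,\oF)\gtrsim\min(\vert y-x'\vert,\vert y-x''\vert).
\]
This curve crosses the lateral boundary at distance at least $\varrho/2$ from both ends. Around the crossing point there is thus a lateral patch of area $\gtrsim\varrho^2$ which belongs to the solid, and there $z'=0$.

The $L^1$-Poincar\'e and trace inequalities on $B(x,C\varrho)\cap\oM$ now bound $\vert z'(x)\vert/\varrho$ by the Hardy-Littlewood maximal function of $\vert\nabla z'\vert$, as in \cite{Haj}. The maximal theorem completes the proof.
\end{proof}

\section{Regularity for the macroscopic equations}\label{SB}

\begin{lemma}\label{LStokes}
Let $(v,p)\in H^1\times L^2$ solve $-\nabla\cdot(Dv-pI)=F$ and $\nabla\cdot v=0$ in $\Omega^+$. Assume no slip on the lateral boundary, no traction on $x_3=H$, and $v=We_3$ on $\Sigma$ with $W\in H_0^2(\Sigma)$. Then
\[
\nm{(\nabla v,p)}_{H^1(\Sigma\times(0,H/4))}\ls\nm F+\nm v_{H^1}+\nm W_{H^2} .
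\]
The same holds in $\Omega^-$.
\end{lemma}

\begin{proof}
Testing with $\fB p$ bounds $\nm p$. Let $z=v-W(\x)e_3$. Let $\eta(x_3)$ be smooth, equal to one for $x_3\le H/4$ and zero for $x_3\ge H/2$. Then $\nabla\cdot(\eta z)=\eta'z_3$ lies in $H_0^1(\Omega^+)$ and has mean zero. It is therefore the divergence of some $z'\in H_0^2(\Omega^+)^3$ with $\nm{z'}_{H^2}\ls\nm z_{H^1}$.

The pair $(\eta z-z',\eta p)$ solves the Stokes system with zero Dirichlet data and a force in $L^2$. In a convex polyhedron the solution of this problem lies in $H^2\times H^1$, with the corresponding bound \cite{Dauge}.
\end{proof}

\begin{lemma}\label{LPlate}
Let $\bA$ be any real, symmetric, positive definite tensor. Suppose that $\zeta=(U,W)\in H_0^1(\Sigma)^2\times H_0^2(\Sigma)$ satisfies
\[
a_0(\zeta,(U',W'))=\int_\Sigma q_1\cdot U'+q_2\cdot\nabla W'\qquad\text{for all }(U',W').
\]
Then $\nm{E(\zeta)}_{H^1}\ls\nm{q_1}+\nm{q_2}$. If $q_1=0$, then also $\nm U\ls\nm{\nabla W}$.
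\end{lemma}

\begin{proof}
\textbf{Step 1:} \textit{(Reduction to homogeneous solutions)}
Call $\nu\in\mathbb C$ an \emph{exponent} if the clamped homogeneous system in the quadrant has a nonzero solution $\zeta=(r^\nu U(\theta),r^{\nu+1}W(\theta))$. We use Kondrat'ev's theorem for elliptic systems \cite[Chapter 3]{NP}. It states that each vertical strip contains finitely many exponents, and that near a corner a finite energy solution of the homogeneous system has an asymptotic expansion in terms of these degrees $\nu$ with $\Re\nu>0$, possibly with logarithmic factors.

We show below that there is no exponent with $0<\Re\nu\le1$. Then, for some $\delta>0$, local solutions of the homogeneous system satisfy
\[
\nm E_{L^2(B_r)}\ls(r/R)^{1+\delta}\nm E_{L^2(B_R)} .
\]
Split $q=(q_1,q_2)$ into its parts $q^j$ on the dyadic annuli $\{r\sim2^{-j}\}$ around a corner. By Hardy's inequality, the strain $E^j$ caused by $q^j$ satisfies $\nm{E^j}\ls2^{-j}\nm{q^j}$. On the $i$-th annulus the norm of $E^j/r$ is thus $\ls2^{i-j}\nm{q^j}$ for $i\le j$, and $\ls2^{-\delta(i-j)}\nm{q^j}$ for $i>j$. Summation gives $\nm{E/r}\ls\nm q$. The usual local estimates in the interior and at flat sides, rescaled to each annulus, now give $\nm{\nabla E}\ls\nm q$.

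\medskip\noindent\textbf{Step 2:} \textit{(Laplace transform)}
Let $\nu=\alpha+i\eta$ be an exponent with $0<\alpha\le1$. Extend the solution by zero outside the quadrant, and let $(\hat U,\hat W)(p)$ be its Laplace transform for $\Re p_1,\Re p_2>0$. By homogeneity,
\[
\Phi(z)=p_1^{\nu+2}(\hat U,p_1\hat W)
\]
depends only on $z=p_2/p_1$. It is holomorphic in $\mathbb C\setminus(-\infty,0]$.

Up to the signs of its rows, the symbol of the system is $\mathbb L(p)=\mathbb E(p)^T\bA\,\mathbb E(p)$, where $\mathbb E(p)(U,W)=(\operatorname{sym}(p\otimes U),Wp\otimes p)$. The matrix $R(z)=\mathbb L(1,z)^{-1}$ is rational. On $\R$ it is real, symmetric and positive definite.

Applied to the extended solution, the system gives a homogeneous distribution supported on the two half-axes. On $x_2=0$ its membrane components are multiples of $x_1^{\nu-1}\delta(x_2)$. Its bending component is a combination of $x_1^{\nu-2}\delta(x_2)$ and $x_1^{\nu-1}\delta'(x_2)$. The other axis is symmetric. For $\nu\ne1$, homogeneity excludes terms supported at the vertex. Hence
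\begin{equation}\label{XY}
\Phi=R\,(X+z^{-\nu}Y),\qquad X(z)=(c,\,a+bz),\qquad Y(z)=(c',\,a'+b'z),
\end{equation}
with $c,c'\in\mathbb C^2$ and $a,b,a',b'\in\mathbb C$. For any two polynomial vectors $T,T'$ of the form of $X$, homogeneity of $\mathbb L$ gives $T^TRT'=O(\vert z\vert^{-2})$ at infinity.

For $\nu=1$, a point mass at the vertex only changes $a$. However, the densities $x_i^{-1}$ may add a term $a''(\log z)e_3$ to the bracket in \eqref{XY}. Integrating $z\Phi_3$ along a keyhole contour around the negative axis gives $a''\int_0^\infty sR_{33}(-s)\,ds=0$. So $a''=0$, and \eqref{XY} holds in all cases.

\medskip\noindent\textbf{Step 3:} \textit{(Contour integrals)}
Let $T$ be a polynomial vector of the form of $X$, and let $\alpha-1<\Re\vartheta<1$. Integrating $z^\vartheta T^T\Phi$ along the keyhole contour gives
\[
\sin(\pi\vartheta)\int_0^\infty s^\vartheta(T^TRX)(-s)\,ds+\sin(\pi(\vartheta-\nu))\int_0^\infty s^{\vartheta-\nu}(T^TRY)(-s)\,ds=0 .
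\]
Let $\overline X,\overline Y$ have the conjugated coefficients. For $\vert\Re\vartheta\vert<1$ put
\[
\Upsilon(\vartheta)=\sin(\pi\vartheta)\int_0^\infty s^\vartheta(\overline X^TRY)(-s)\,ds .
\]
For $0<\beta<1$ we use the identity with $(T,\vartheta)=(\overline X,\beta)$, and its conjugate with $(T,\vartheta)=(\overline Y,\nu-\beta)$. Together they give
\[
\sin(\pi\beta)\int_0^\infty\Big(s^\beta(\overline X^TRX)(-s)+s^{-\beta}(\overline Y^TRY)(-s)\Big)ds=\Upsilon(\overline\nu-\beta)-\Upsilon(\beta-\nu).
\]
The right-hand side vanishes at $\beta=\alpha$. If $\alpha<1$, positivity gives $X=Y=0$.

If $\alpha=1$, we let $\beta\uparrow1$. The left-hand side tends to
\[
\pi\,(c,b)^*\mathbb L(0,1)^{-1}(c,b)+\pi\,(c',a')^*\mathbb L(1,0)^{-1}(c',a') .
\]
So $c,b,c',a'$ vanish, and $\Phi=(a+b'z^{-i\eta})Re_3$. The real rational function $R_{33}$ is nonzero, vanishes at infinity and has no real poles. It therefore has a pair of nonreal poles $z_0$ and $\overline{z_0}$, and $a+b'z^{-i\eta}$ must vanish at both. If $\eta\ne0$, the values of $z^{-i\eta}$ at these points have different moduli, so $a=b'=0$. If $\eta=0$, then $a+b'=0$. In every case $\Phi=0$, which is a contradiction.

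\medskip\noindent\textbf{Step 4:} \textit{(The bound for $U$)}
Let $\bA^{11}$ and $\bA^{12}$ be the membrane and coupling blocks of $\bA$. Let $U'\in H_0^1(\Sigma)^2$ solve $-\nabla\cdot(\bA^{11}DU')=\overline U$. The first assertion, applied to the block diagonal part of $\bA$, gives $\nm{DU'}_{H^1}\ls\nm U$. If $q_1=0$, one integration by parts gives
\[
\nm U^2=-\int_\Sigma\bA^{12}\nabla^2W:DU'\ls\nm{\nabla W}\nm U .\qedhere
\]
\end{proof}

\end{document}
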